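\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\STS}{\mathrm{STS}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{Nearly tight bounds for spreading linear triple systems\\ and optimal expander triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bl\'azsik and Nagy introduced expander Steiner triple systems and (weakly) spreading linear triple systems, and proved a theorem about each of the three notions. We improve all three theorems. We show that the largest possible expansion constant of a Steiner triple system is exactly $3/4$.

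The minimum size of a spreading system on $n$ vertices lies between $\frac{11}{90}n(n-2)$ and $\frac18n^2+O(n)$. These bounds differ by less than $2.3\%$ for large $n$, and $\frac18$ is the exact constant among systems whose uncovered pairs form $o(n^5)$ pentagons. The minimum size of a weakly spreading system lies between $1.91n$ and $(2+o(1))n$, which confirms the conjecture of Bl\'azsik and Nagy that the constant exceeds $1$.
\end{abstract}

\section{Introduction}

A triple system is \emph{linear} if any two vertices lie in at most one triple. If they always lie in exactly one, it is a \emph{Steiner triple system} $\STS(n)$. These exist precisely for the \emph{admissible} orders $n\equiv1,3\pmod 6$. Doyen \cite{Doyen} found a system of every admissible order without nontrivial subsystems. In such a system, any three points that do not form a triple generate all the points. Bl\'azsik and Nagy \cite{BN} asked how fast this generation can be, and how many triples it requires. We recall their definitions.

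Let $\F$ be a linear triple system on $V$. A pair $xy$ is \emph{covered} if it lies in a triple, and then $x\circ y$ denotes the third vertex of that triple. The graph of uncovered pairs is the \emph{leave} of $\F$. We write $\deg(v)$ for the number of triples through $v$. A vertex set is \emph{nontrivial} if it has at least three elements and is not a triple.

\begin{defn}
The \emph{neighbourhood} of $A\subseteq V$ is $N(A)=\{x\circ y: x,y\in A\}\setminus A$. The set $A$ is \emph{closed} if $N(A)=\emptyset$. The system $\F$ is \emph{spreading} if $V$ is its only nontrivial closed set. A system with at least two triples is \emph{weakly spreading} if $V$ is the only closed set containing two triples. An $\STS(n)$ is an \emph{$\varepsilon$-expander} if $|N(A)|\ge\varepsilon|A|$ for all nontrivial $A$ with $|A|\le n/2$.
\end{defn}

\begin{problem}[\cite{BN}]\label{problem}
For which $\varepsilon$ is there an infinite family of $\varepsilon$-expanders? What are the minimum numbers $\xi_{sp}(n)$ and $\xi_{wsp}(n)$ of triples in a spreading, respectively weakly spreading, linear triple system on $n$ vertices?
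\end{problem}

The following was proved in \cite{BN}.
\begin{itemize}
\item For each odd prime $p$, some $\STS(3p)$ has $|N(A)|\ge|A|-3$ whenever $|A|\le 3p/2$.
\item $\xi_{sp}(n)>0.1103n^2$, and $\xi_{sp}(n)\le(\frac5{36}+o(1))n^2\approx0.139n^2$ for infinitely many $n$.
\item $n-3\le\xi_{wsp}(n)\le(\frac83+o(1))n$.
\end{itemize}
Later work concerns the sizes of generating sets in Steiner triple systems \cite{NS} and the related burning processes \cite{Burn}. To our knowledge, none of the three bounds has been improved.

The first bound is attained when $A$ is a triple. We show that for all other sets the constant $3$ can be replaced by $1$.

\begin{theorem}\label{expander}
For every sufficiently large prime $p$ there is an $\STS(3p)$ in which
\[|N(A)|\ge|A|-1\]
for every set $A$ with $|A|\le3p/2$ that is not a triple. This system is a $\frac34$-expander.
\end{theorem}

In any Steiner triple system, a triple together with one more point has exactly three neighbours. So both statements are best possible, and the answer to the first question of Problem \ref{problem} is $\varepsilon\le\frac34$.

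For spreading systems we reduce the ratio of the two bounds from about $1.26$ to $45/44$.

\begin{theorem}\label{spreading}
For $n\ge6$ we have $\xi_{sp}(n)\ge\frac{11}{90}n(n-2)$, and for all large $n$ we have $\xi_{sp}(n)\le\frac18n^2+O(n)$. Thus
\[0.1222\,n^2<\xi_{sp}(n)\le(0.125+o(1))\,n^2\qquad\text{for all large }n.\]
\end{theorem}

The remaining gap is caused entirely by pentagons, that is, cycles of length five, in the leave.

\begin{theorem}\label{pentagon}
A spreading system on $n\ge6$ vertices whose leave has no pentagon has at least $\frac18n(n-2)$ triples, and this is attained up to $O(n)$ for all large $n$. If the leave has $o(n^5)$ pentagons, then there are at least $(\frac18-o(1))n^2$ triples.
\end{theorem}

It was conjectured in \cite{BN} that $\xi_{wsp}(n)\ge(C+o(1))n$ for some $C>1$. We prove this with a constant that is within $5\%$ of the truth.

\begin{theorem}\label{weak}
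For all large $n$ we have $1.91\,n<\xi_{wsp}(n)\le2n+O(\sqrt n)$.
\end{theorem}

Theorem \ref{expander} is proved in Section 2. Section 3 contains the proofs of Theorems \ref{spreading}--\ref{weak}, first the lower bounds and then the constructions. We do not determine the exact constants in Theorems \ref{spreading} and \ref{weak}. Section 4 explains the obstacle and lists what remains open.

\section{Expander property of Steiner triple systems}

As in \cite{BN}, we apply sumset inequalities to the Bose system. The improvement comes from an analysis of the cases of near equality. For $S\subseteq\Z_p$ write $\lambda S=\{\lambda x:x\in S\}$ and $\md(S)=\{\frac{x+y}2:x,y\in S,\ x\ne y\}$.

\begin{theorem}[see \cite{TV}]\label{tools}
Let $p$ be an odd prime and let $S,T\subseteq\Z_p$ be nonempty.
\begin{enumerate}[(a)]
\item (Cauchy--Davenport) $|S+T|\ge\min\{p,|S|+|T|-1\}$.
\item (Dias da Silva--Hamidoune \cite{DH}) $|\md(S)|\ge\min\{p,2|S|-3\}$.
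\item (Vosper \cite{Vosper}) If $|S|,|T|\ge2$ and $|S+T|=|S|+|T|-1\le p-2$, then $S$ and $T$ are arithmetic progressions with the same difference.
\end{enumerate}
\end{theorem}

\begin{construction}[Bose \cite{Bose}]\label{bose}
The vertex set is $\Z_p\times\Z_3$, and the second coordinate of a vertex is its \emph{class}. The triples are the \emph{vertical} sets $\{x\}\times\Z_3$ and the sets $\{(x,i),(y,i),(\frac{x+y}2,i+1)\}$ with $x\ne y$.
\end{construction}

The maps $(x,i)\mapsto(\alpha x+\beta,i+j)$ with $\alpha\ne0$ are automorphisms, and we use them freely.

\begin{lemma}\label{small}
For $p>7$, a nontrivial set $A$ of size $3$, $4$ or $5$ has at least $3$, $3$ or $4$ neighbours, respectively.
\end{lemma}

\begin{proof}
The three pairs of a nontrivial $3$-set give three different neighbours. If $A$ contains at most one triple, then some point of $A$ lies in no triple inside $A$, and the pairs through it give $|A|-1$ neighbours. Otherwise $A$ is the union of two intersecting triples. Its other four pairs give four neighbours unless there is a \emph{Pasch configuration}, that is, four triples $xyz$, $xy'z'$, $x'yz'$, $x'y'z$.

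The system is known to have no Pasch configuration (see \cite{Brouwer}); here is the short verification. The classes of a non-vertical triple sum to $1$ in $\Z_3$, and at most one of the four triples is vertical. If none is, then each primed point has the class of the unprimed one. If, say, $x$ and $y$ have the same class, then the first coordinates satisfy $x+y=x'+y'$ and $x+y'=x'+y$, so $x=x'$. If instead $x,y,z$ are $(0,0),(0,1),(0,2)$, then $y',z',x'$ have classes $0,1,2$. Their first coordinates satisfy $y'=2z'=4x'=8y'$, so $y'=x$. Both conclusions are absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expander}]
We use Construction \ref{bose}. Sets of size at most $2$ are immediate, so by Lemma \ref{small} it suffices to prove $|N(A)|\ge k-1$ for $6\le k=|A|\le(3p-1)/2$.

Let $A_i,E_i\subseteq\Z_p$ be the sets of first coordinates of the points of class $i$ in $A$ and in $A\cup N(A)$. Put $M_i=\Z_p\setminus E_i$. Denote the sizes of these sets by $a_i,e_i,m_i$, and let $m=m_0+m_1+m_2$. By construction,
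\begin{equation}\label{incl}
E_i\supseteq A_i\cup(2A_{i+1}-A_i)\cup\md(A_{i-1})\cup(A_{i-1}\cap A_{i+1}).
\end{equation}
Suppose for a contradiction that
\begin{equation}\label{contra}
e_0+e_1+e_2\le2k-2,\qquad\text{that is,}\qquad m\ge3p+2-2k\ge3.
\end{equation}

\emph{Case 1: some $A_i$ is empty.} We may assume $A_2=\emptyset\ne A_0$. If $A_1=\emptyset$ as well, then $e_0\ge k$ and $e_1\ge\min\{p,2k-3\}\ge k$, against \eqref{contra}. So $A_1\neq\emptyset$ and $e_0\ge\min\{p,k-1\}\ge5$. If $e_1,e_2<p$, then $e_1+e_2\ge2k-6$, again against \eqref{contra}.

Hence one of $e_1,e_2$ equals $p$. Then \eqref{contra} forces $k>p$, so $e_0=p$, and the remaining index $j$ satisfies $e_j\le2k-2-2p<p$. If $j=1$, then $a_1<p$ and $e_1\ge2a_0-3\ge2k-1-2p$. The same estimate works for $j=2$ when $a_0<p$. If $j=2$ and $a_0=p$, then $E_2\supseteq\md(A_1)\cup A_1=\frac12(A_1+A_1)$, so $e_2\ge2a_1-1=2k-1-2p$. Each possibility is a contradiction.

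From now on all $A_i$ are nonempty. If $m_i\ge1$, then by Theorem \ref{tools} the numbers
\[\gamma_i=e_i-(a_i+a_{i+1}-1),\qquad\eta_i=e_i-(2a_{i-1}-3)\]
are nonnegative. They satisfy $2k=3p+5-3m_i-2\gamma_i-\eta_i$. With \eqref{contra} this gives
\begin{equation}\label{mi}
m\ge3m_i-3+2\gamma_i+\eta_i,\qquad\text{and }m_i+\eta_i\text{ is even}.
\end{equation}

\emph{Case 2: $\min_j m_j=0$.} Let $m_i$ be the largest of the $m_j$. Then $3\le m\le2m_i$, and \eqref{mi} forces $m_i=2$ and $\gamma_i=\eta_i=0$. Thus $a_{i-1}=\frac{p+1}2$ and $a_i+a_{i+1}=p-1$. Normalise so that $M_i=\{0,1\}$.

For $\mu\in M_i$, no two distinct elements of $A_{i-1}$ have midpoint $\mu$, so the size of $A_{i-1}$ forces $\mu\in A_{i-1}$. By \eqref{incl}, neither $A_i$ nor $A_{i+1}$ contains $0$ or $1$. Moreover, $2A_{i+1}$ is disjoint from $A_i\cup(A_i+1)$. Comparing sizes, these two sets partition $\Z_p$ and $A_i$ is an interval. Since $0,2\notin2A_{i+1}$, we get $-1,2\in A_i$, so $a_i=p-2$. But then $e_{i-1}=e_{i+1}=p$ by Theorem \ref{tools}, and $m=2$, a contradiction.

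\emph{Case 3: $\min_j m_j=1$.} Now $m\le2\max_j m_j+1$, so \eqref{mi} gives $m\le9$ and hence $2k\ge3p-7$. Also $a_i\le(p+2)/2$ for each $i$, because $\eta_{i+1}\ge0$. Therefore $a_i=p/2+O(1)$ for each $i$. Write $S\approx T$ if $|S\triangle T|=O(1)$, and let $S^c=\Z_p\setminus S$. For $\mu\in M_i$, the set $A_i$ misses $2A_{i+1}-\mu$, and $A_{i-1}$ meets $2\mu-A_{i-1}$ in at most one point. Thus
\begin{equation}\label{approx}
A_i^c\approx2A_{i+1}-\mu,\qquad A_{i-1}^c\approx2\mu-A_{i-1}.
\end{equation}

If $M_0=M_1=M_2=\{\mu\}$, then $\mu$ lies in no $A_i$. So $a_i\le\frac{p-1}2$ for all $i$, contradicting \eqref{contra}. We may therefore assume that there are distinct $\mu\in M_0$ and $\nu\in M_1$. By \eqref{approx}, $A_0\approx4A_2-2\nu-\mu$. It follows that the reflections in $\nu$ and in $3\mu-2\nu$ both map $A_0$ to $A_0^c$, up to $O(1)$ elements. Hence $A_0\approx A_0+\tau$, where $\tau=6(\mu-\nu)\ne0$. Using also a point of $M_2$, we get $A_0^c\approx8A_0+c$ for some $c$.

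The function $f(t)=|A_0\triangle(A_0+t)|$ is subadditive, and we have shown that $f(\tau)=O(1)$ and $f(8t)\le f(t)+O(1)$. Expanding $t/\tau$ in base $8$ gives $f(t)=O(\log^2p)$ for every $t$. But the average of $f$ is $2a_0(p-a_0)/p=p/2-O(1)$, a contradiction for large $p$.

\emph{Case 4: $\min_j m_j\ge2$.} Here $e_0+e_1+e_2=2k-3+\sum\gamma_i$, so $\sum\gamma_i\le1$. If $\gamma_i=0$, then $E_i=2A_{i+1}-A_i$. The inequalities $\eta_i\ge0$ give $a_i\le k/3+1$, and hence $a_i\ge k/3-2$, for all $i$. Call a residue \emph{small} if it is represented by an integer whose absolute value is bounded by an absolute constant. For large $p$, the residue $\frac12$ is not small.

Suppose first that all $a_i\ge2$. We may assume $\gamma_0=\gamma_1=0$. By Vosper's theorem we may normalise so that $A_2=\{0,1,\dots,a_2-1\}$, while $A_1$ and $A_0$ are progressions with differences $2$ and $4$. Then $E_2\ne\Z_p$ contains a translate of $\{8j+l:0\le j<a_0,\ 0\le l<a_2\}$. If $a_2\ge8$, this gives $\gamma_2\ge7(a_0-1)$, which is impossible. So $a_2<8$, $k$ is bounded, and $\gamma_2\ge(a_0-1)(a_2-1)$. Thus $a_0=a_2=2$.

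For $y\in A_1\subseteq E_1$ there are $z\in A_2$ and $y'\in A_1$ with $y=2z-y'$. So $y=z+\frac{y-y'}2$ is small. In the same way $A_0\subseteq E_0$ shows that all elements of $A_0$ are small, and then so are those of $E_0=2A_1-A_0$. This contradicts $\frac12\in\md(A_2)\subseteq E_0$.

It remains to treat, say, $A_1=\{0\}$. Now $2a_2-3\le a_0+\gamma_0$ and $2a_0-3\le a_2+\gamma_1$, so $(a_0,a_2)$ is $(2,3)$, $(3,2)$ or $(3,3)$. If $\gamma_0=\gamma_1=0$, it is $(3,3)$ and $E_0=A_0=-A_0=\md(A_2)$. After scaling, $A_0=\{0,\pm1\}$ and $A_2=\{0,\pm2\}$. Then $E_1\supseteq\{0,\pm4,\pm\frac12\}$, although $e_1=3$.

Otherwise $\gamma_2=0$, and after scaling $A_0$ and $A_2$ are progressions with differences $1$ and $2$. If $a_0=3$, then $2A_2$ and $\md(A_0)$ share at most one point, so $\gamma_1\ge2$, which is impossible. If $a_0=2$, then $\gamma_0=1$ and $\gamma_1=0$, so $0\in E_1=2A_2$ and $A_0\subseteq E_0=\md(A_2)$. Hence $A_2$ consists of small even integers and $A_0$ of two consecutive small integers. The midpoint of $A_0$ is then not small, yet it lies in $E_1=2A_2$. This last contradiction completes the proof.
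\end{proof}

\section{Spreading linear triple systems}

\subsection{Lower bounds}

Bl\'azsik and Nagy \cite{BN} observed that the absence of nontrivial closed sets of size $3$, $4$ and $5$ restricts the leave. They used this to count the pairs formed by a triple and a vertex having two uncovered pairs to it. We start from the same observations, but compare these pairs with those in which the vertex has only one uncovered pair to the triple. One lemma serves for all our lower bounds.

Let $\G$ be a linear triple system. Let $P$ be a triangle-free graph on the same vertex set, none of whose edges is covered by $\G$. Adjacency $\sim$ and the degree $d(v)$ refer to $P$.

\begin{defn}
A \emph{cherry} $(v;x,y)$ consists of a \emph{centre} $v$ and an unordered pair of \emph{leaves} $x,y\sim v$. It is \emph{good} if $a=x\circ y$ and $b=v\circ a$ exist and $b$ is not adjacent to both leaves. A good cherry is \emph{plain} if $b$ is adjacent to neither leaf, and \emph{twisted} otherwise.
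\end{defn}

Suppose that $(v;x,y)$ is twisted, with $b\sim x$. Then $yvxb$ is a path, and $(x;v,b)$ is also a twisted cherry, since $v\circ b=a$ and $x\circ a=y$. Applying this step again returns $(v;x,y)$. So the twisted cherries fall into disjoint \emph{twisted pairs}. We denote this pair by $yvxb$ and call $vx$ its \emph{middle edge}. We use the following counts:
\begin{itemize}
\item $g(v)$ is the number of good cherries with centre $v$;
\item $\ell(v)$ is the number of good cherries having $v$ as a leaf;
\item $q(vx)$ is the number of twisted pairs with middle edge $vx$;
\item $s(v)$ is the number of pairs $(y,T)$ such that $v\in T\in\G$ and $v$ is the only vertex of $T$ adjacent to $y$.
\end{itemize}

\begin{lemma}\label{key}
The following statements hold.
\begin{enumerate}[(a)]
\item $d(v)\deg_\G(v)\ge\ell(v)+s(v)$ for every vertex $v$.
\item $q(vx)\le\min\{d(v),d(x)\}$ for every edge $vx$, and $\sum_{x\sim v}q(vx)\le g(v)$ for every $v$.
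\item For any nonnegative vertex weights $\theta$,
\[\sum_v\theta(v)s(v)\ge\sum_v\theta(v)g(v)-\frac12\sum_{vx\in E(P)}q(vx)\max\{\theta(v),\theta(x)\}.\]
\item If $P$ has no pentagon, then $\sum_vs(v)\ge\sum_vg(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $x\sim v$. A good cherry $(x;v,u)$ gives the triple $\{v,u,v\circ u\}$. Exactly two vertices of this triple are adjacent to $x$, because $x\circ(v\circ u)$ exists. So these triples are distinct, and they differ from the triples in which only $v$ is adjacent to $x$. Now sum over $x$.

(b) Given the middle edge $vx$, the pair $yvxb$ is determined by $y$, and also by $b$. The pair contains a good cherry with centre $v$, and distinct pairs are disjoint.

(c) A \emph{slot} with \emph{root} $v$ is an ordered quadruple $[y;v,a,b]$ such that $\{v,a,b\}\in\G$ and $v$ is the only vertex of this triple adjacent to $y$. Its \emph{reverse} is the slot $[y;v,b,a]$. There are $2s(v)$ slots with root $v$.

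A good cherry $(v;x,y)$, with $a,b$ as in the definition, \emph{occupies} $[y;v,a,b]$ if $y\not\sim b$, and occupies $[x;v,a,b]$ if $x\not\sim b$. Thus a plain cherry occupies two slots and a twisted cherry occupies one. The slot $[y;v,a,b]$ can be occupied only by the cherry $(v;y\circ a,y)$.

The two cherries of a twisted pair $yvxb$ occupy $[y;v,a,b]$ and $[b;x,a,y]$. Consider the reverses
\begin{equation}\label{rev}
[y;v,b,a]\qquad\text{and}\qquad[b;x,y,a].
\end{equation}
The first is occupied only if $w=y\circ b$ exists and $w\sim v$. The second is occupied only if $w$ exists and $w\sim x$. As $v\sim x$ and $P$ is triangle-free, at least one of them is unoccupied.

Give each good cherry the slots it occupies. Give each twisted cherry also the reverse of its slot, if that reverse is unoccupied. No slot is given out twice. Every good cherry receives two slots rooted at its centre, except that at most one cherry in each twisted pair receives only one. This proves (c).

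(d) Let $yvxb$ be a twisted pair that has received only three slots. By symmetry we may assume that the second slot in \eqref{rev} is occupied. Then $w=y\circ b$ exists, $w\sim x$ and $w\not\sim v$, so $[v;y,b,w]$ is a slot. It is unoccupied, because $v\circ b=a\not\sim y$. It also determines the pair, since $x=y\circ(v\circ b)$.

This slot has been given out only if its reverse $[v;y,w,b]$ is occupied by a twisted cherry $(y;u,v)$. In that case $y\circ w=b$ is adjacent to $u$. Then $yvxbu$ is a closed walk of length five in a triangle-free graph, hence a pentagon. So in the absence of pentagons we can give this slot to the pair. Now there are two distinct slots for each good cherry.
\end{proof}

\begin{proof}[Proof of Theorems \ref{spreading} and \ref{pentagon}, lower bounds]
Let $\F$ be spreading on $n\ge6$ vertices. Take $\G=\F$ and let $P$ be the leave. Consider a cherry $(v;x,y)$. Since $\{v,x,y\}$ is not closed, $a=x\circ y$ exists; in particular, $P$ is triangle-free. Since $\{v,x,y,a\}$ is not closed, $b=v\circ a$ exists. Since $\{v,x,y,a,b\}$ is not closed, $bx$ or $by$ is covered. So every cherry is good.

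Let $C=\sum_v\binom{d(v)}2$ be the number of cherries. There are at most $C/2$ twisted pairs, so Lemma \ref{key}(c) with $\theta=1$ gives $\sum s(v)\ge\frac34C$. We also have $\sum\ell(v)=2C$ and $\deg(v)=\frac12(n-1-d(v))$. Lemma \ref{key}(a) therefore yields
\begin{equation}\label{main}
\frac12\sum_vd(v)\bigl(n-1-d(v)\bigr)\ge\frac{11}4\sum_v\binom{d(v)}2.
\end{equation}
This says that $(4n+7)\sum d(v)\ge15\sum d(v)^2$. By the Cauchy--Schwarz inequality, the average degree $\bar d$ of $P$ is at most $(4n+7)/15$. Hence
\[|\F|=\frac{n(n-1-\bar d)}6\ge\frac{11n(n-2)}{90}.\]

If $P$ has no pentagon, Lemma \ref{key}(d) replaces $\frac{11}4$ by $3$ in \eqref{main}. Then $\bar d\le(n+2)/4$ and $|\F|\ge n(n-2)/8$.

If the leave has $o(n^5)$ pentagons, then by the graph removal lemma (see \cite{CF}) it can be made pentagon-free by deleting $o(n^2)$ edges. All remaining cherries are still good. Applying the lemma to this subgraph gives \eqref{main} with the constant $3$, up to an error $o(n^3)$. So $\bar d\le n/4+o(n)$, as required.
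\end{proof}

In a weakly spreading system, the role of the leave is played by the pairs whose third vertex has degree one. We first show that few triples contain two vertices of small degree.

\begin{lemma}\label{light}
Let $\F$ be weakly spreading on at least $7$ vertices and let $K\ge1$. Then $O(K^2)$ triples contain two or more vertices of degree at most $K$.
\end{lemma}

\begin{proof}
Call such triples \emph{light}, and call two vertices \emph{joined} if they form a covered pair. The union of distinct triples $T,T'$ is not closed, so some vertex of $T\setminus T'$ is joined to some vertex of $T'\setminus T$.

Let $T=\{u,u',h\}$ with $\deg(u),\deg(u')\le K$. Every other triple through $h$ contains a vertex other than $h$ that is joined to $u$ or $u'$. Hence $\deg(h)\le4K+1\le5K$. So all vertices of light triples have degree at most $5K$. Now fix a light triple. At most $30K$ vertices are joined to one of its vertices, and every other light triple contains one of them. So there are at most $150K^2+1$ light triples.
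\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}, lower bound]
Let $\F$ be weakly spreading on $n$ vertices, with $n$ large. We may assume $|\F|\le2n$. There are no vertices of degree $0$. Call a vertex \emph{low} if its degree is at most $n^{1/12}$, and \emph{high} otherwise. There are $o(n)$ high vertices. Let $n_1$ be the number of vertices of degree $1$, let $n_2$ be the number of other low vertices, and let $\G$ consist of the triples with three high vertices. By Lemma \ref{light},
\begin{equation}\label{count}
n=n_1+n_2+o(n),\qquad|\F|\ge|\G|+n_1+2n_2-o(n).
\end{equation}
It therefore suffices to prove $|\G|\ge0.913\,n_1-o(n)$.

Consider the graph of covered pairs $xy$ with $\deg(x\circ y)=1$ and $\deg(x),\deg(y)>n^{1/3}$. By Lemma \ref{light} it has at least $n_1-O(n^{2/3})$ edges, and it has $O(n^{2/3})$ non-isolated vertices. Repeatedly delete all edges at a vertex that has fewer than $n^{1/6}$ of them. This removes $O(n^{5/6})$ edges. In the remaining graph $P$ we have $|E(P)|\ge n_1-o(n)$, and every nonzero degree $d(v)$ is at least $n^{1/6}$. No edge of $P$ is covered by $\G$.

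We show that almost all cherries of $P$ are good. Let $(v;x,y)$ be a cherry and let $W\supseteq\{v,x,y\}$ have at most five elements. Then $N(W)$, taken in $\F$, contains a vertex of degree at least $2$. Indeed, otherwise $W\cup N(W)$ would be a closed set of at most $15$ vertices containing two triples. Apply this in turn to three, four and five vertices, as in the previous proof. We find that in $\F$ the vertices $a=x\circ y$ and $b=v\circ a$ exist and have degree at least $2$, and that one of $bx,by$ is covered and is not an edge of $P$. In particular $P$ is triangle-free, and the cherry is good with respect to $\G$ unless $a$ or $b$ is low.

A vertex of degree $k$ plays the role of $a$ for at most $k\cdot2k$ cherries: choose the triple $\{a,x,y\}$ and then $v$. It plays the role of $b$ for at most $2k\cdot2k$ cherries: choose $(v,a)$ and then a leaf joined to $b$. Summing $6k^2$ over the low vertices shows that only $O(n^{13/12})$ cherries are not good.

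Put $\theta(v)=1/d(v)$ if $d(v)>0$, and $\theta(v)=0$ otherwise. Since $\theta\le n^{-1/6}$, the cherries that are not good contribute only $o(n)$ to the sums below. For an edge $e=vx$ with $d(v)\le d(x)$, let $\rho_e=d(v)/d(x)$ and $t_e=q(e)/d(v)$. Then
\[\sum_v\theta(v)\ell(v)=\sum_e\Bigl(\rho_e+\frac1{\rho_e}\Bigr)-o(n),\qquad|E(P)|-o(n)\le\sum_v\theta(v)g(v)\le|E(P)|.\]
Lemma \ref{key}(b) gives $0\le t_e\le1$ and
\begin{equation}\label{constraint}
\sum_et_e(1+\rho_e)\le\sum_v\theta(v)g(v)\le|E(P)|.
\end{equation}
Parts (a) and (c) of the lemma give
\[3|\G|\ge\sum_v\theta(v)\bigl(\ell(v)+s(v)\bigr)\ge\sum_e\Bigl(\rho_e+\frac1{\rho_e}+1-\frac{t_e}2\Bigr)-o(n).\]
To the right-hand side add $0.26\sum_e\bigl(t_e(1+\rho_e)-1\bigr)$, which is nonpositive by \eqref{constraint}. With $u=1-\rho_e$, the term belonging to $e$ becomes
\[2.74+\frac{u^2}{\rho_e}-t_e(0.26u-0.02).\]
This is at least $2.74$, because $u^2\ge\max\{0,\,0.26u-0.02\}$. Hence $|\G|\ge0.913\,|E(P)|-o(n)$, and \eqref{count} gives $|\F|\ge1.913\,n-o(n)$.
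\end{proof}

\subsection{Upper bounds: the constructions}

We run the Bose construction around four classes instead of three, and leave the pairs between opposite classes uncovered. A shift by $1$ at one step destroys the subsystems; a shift of this kind is also used in the construction of \cite{BN}.

\begin{construction}\label{four}
Let $m\ge3$ be odd. Take four disjoint classes $X_i=\{x_i:x\in\Z_m\}$, where $i\in\Z_4$, and two further vertices $\infty_0=\infty_2$ and $\infty_1=\infty_3$. Put $h_0=1$ and $h_1=h_2=h_3=0$. The system $\F_m$ consists of the triples
\[\bigl\{x_i,\ y_i,\ (\tfrac{x+y}2+h_i)_{i+1}\bigr\}\quad(x\ne y)\qquad\text{and}\qquad\bigl\{\infty_i,\ x_i,\ (x+h_i)_{i+1}\bigr\},\]
for all $i\in\Z_4$ and $x,y\in\Z_m$.
\end{construction}

This system is linear. It has $n=4m+2$ vertices and $2m(m+1)=(n^2-4)/8$ triples. Its uncovered pairs are $\infty_0\infty_1$ and the pairs between the \emph{opposite} classes $X_i$ and $X_{i+2}$.

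\begin{prop}\label{fourspreads}
The system $\F_m$ is spreading.
\end{prop}

\begin{proof}
Let $C$ be a nontrivial closed set and let $C_i=\{x:x_i\in C\}$.

Suppose first that $C_i\ne\emptyset$ and $|C_{i+1}|\ge2$ for some $i$. Take distinct $r,r'\in C_{i+1}-h_i$. The set $C_i$ is invariant under $x\mapsto2r-x$ and $x\mapsto2r'-x$. As $m$ is odd, it is then invariant under translation by $\tau=r-r'$, and $|C_i|\ge3$. Each $x\in C_i$ is the midpoint of the distinct elements $x\pm\tau$ of $C_i$, so $C_i+h_i\subseteq C_{i+1}$. It follows that $\infty_i\in C$, and hence $C_{i+1}=C_i+h_i$. Three elements of $C_{i+1}$ have three distinct midpoints, so the same hypothesis holds for $i+1$. Going around the four classes, we get $C_0=C_0+1$. Hence $C$ is the whole vertex set.

So assume that $|C_{i+1}|\ge2$ always implies $C_i=\emptyset$. Considering midpoints, we see that $|C_i|\le2$ for all $i$. Suppose that $|C_i|=2$. Then $C_{i-1}=\emptyset$ and $|C_{i+1}|=1$, which exclude $\infty_{i-1}$ and $\infty_i$ from $C$. A point of $C\cap X_{i+2}$ would produce either $\infty_{i+1}=\infty_{i-1}$ or a second point of $X_{i+1}$. So $C$ is a triple, a contradiction.

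Thus $|C_i|\le1$ for all $i$. If $C$ meets two of the sets $X_i$, $X_{i+1}$, $\{\infty_i\}$, then it meets their union in a triple through $\infty_i$. Consequently, if $C$ contains neither infinite point, then $|C|\le2$. If it contains both, then all $C_i$ are singletons and $C_0=C_0+1$, which is impossible. If it contains $\infty_i$ but not $\infty_{i+1}$, then it cannot meet both $X_{i+1}$ and $X_{i+2}$, so it is a single triple. In every case we have a contradiction.
\end{proof}

To reach all orders we attach a small spreading system.

\begin{construction}\label{glue}
Let $\Y$ be a spreading system on a set $Y$ of size $s\ge4$ with an uncovered pair $w_1w_2$, and let $m\ge s$ be odd. Identify two other vertices of $Y$ with the vertices $\infty_0,\infty_1$ of $\F_m$, and put $W=Y\setminus\{\infty_0,\infty_1\}$. Choose distinct elements $c_w\in\Z_m$ for $w\in W$. Take the triples of $\F_m$ and of $\Y$, together with
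\[\{w,\ x_i,\ (x+c_w)_{i+2}\}\qquad(w\in W,\ x\in\Z_m,\ i\in\{0,1\}).\]
Finally, let $z=0_0\in X_0$ and $z_j=(c_{w_j})_2\in X_2$. Replace the two triples $\{w_j,z,z_j\}$, $j=1,2$, by the single triple $\{w_1,w_2,z\}$.
\end{construction}

\begin{prop}\label{gluespreads}
Construction \ref{glue} gives a spreading linear system on $4m+s$ vertices that has an uncovered pair. If the leave of $\Y$ has no pentagon, then neither has the new leave.
\end{prop}

\begin{proof}
Linearity is clear. The new leave consists of a bipartite graph on $X=\bigcup X_i$, the leave of $\Y$ without $w_1w_2$, and the edges $w_1z_1$ and $w_2z_2$. A cycle meeting both $X$ and $Y$ uses both of these edges. It has length at least $6$, since $w_1w_2$ and $z_1z_2$ are covered. This proves the statements about the leave.

Let $C$ be a nontrivial closed set and let $C'=C\setminus W$, which is closed in $\F_m$. If $C'$ is nontrivial, then it is the vertex set of $\F_m$, and the triples meeting $X_1$ and $X_3$ give $W\subseteq C$. So suppose that $C'$ is not nontrivial; then $C\cap W\ne\emptyset$. If $C\subseteq Y$, then $C=Y$, but $w_1\circ w_2=z\notin Y$. Hence $C$ meets $X$.

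Call the pairs $w_jz$ and $w_jz_j$ \emph{exceptional}. For every other pair $wx$ with $w\in W$ and $x\in X$, the vertex $w\circ x$ lies in the class opposite to that of $x$. There are three cases.
\begin{itemize}
\item $C'$ is a triple of $\F_m$. It has at least two points in $X$, and no two in opposite classes. For $w\in C\cap W$, one of these points $x$ is not exceptional with $w$. Then $w\circ x\notin C$, a contradiction.
\item $C'=\{x\}$. At least two points of $W$ lie in $C$, and each is exceptional with $x$. So $C$ is the triple $\{w_1,w_2,z\}$, a contradiction.
\item $C'=\{x,x'\}$ with $x,x'$ in opposite classes. For $w\in C\cap W$, either $\{w,x,x'\}$ is a triple, or it is one of the two deleted triples. Either way $x$ and $x'$ determine $c_w$, so $C=\{w,x,x'\}$. Thus $C=\{w_j,z,z_j\}$ for some $j$, and this set is not closed.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorems \ref{spreading} and \ref{pentagon}, upper bounds]
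We start from four small systems, of orders $4,5,6,7$: a triple with an isolated vertex, two intersecting triples, the Pasch configuration, and
\[\{a,b_i,c_i\}\ (i=1,2,3),\qquad\{b_1,b_2,b_3\},\qquad\{c_1,c_2,c_3\}.\]
Their leaves are $K_{1,3}$, $C_4$, a perfect matching and $C_6$. The first two systems are clearly spreading. In the last two, all degrees are at least $2$, so a proper closed set misses at least three vertices and has at most four. A nontrivial closed set of that size would need a triangle or a vertex of degree $3$ in the leave. So these systems are spreading as well.

Construction \ref{glue} with $m=7$ adds the orders $32,33,34,35$. We now have a suitable system $\Y$ of order $s\le35$ in each residue class modulo $8$. Every $n\ge175$ can be written as $4m+s$ with one of these $s$ and an odd $m\ge35$. Construction \ref{glue} then gives a spreading system with a pentagon-free leave and
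\[2m(m+1)+2m(s-2)+|\Y|-1=\tfrac18n^2+O(n)\]
triples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}, upper bound]
We apply the crowning construction of \cite{BN} to these systems. The system $\F$ on $r$ vertices has $\frac18r^2+O(r)$ triples, and hence $L_r=\frac18r^2+O(r)$ uncovered pairs. Take the least $r\ge175$ with $r+L_r\ge n$, so that $\frac18r^2=n+O(\sqrt n)$. Extend $n-r$ of the uncovered pairs to triples, using a new vertex for each.

The old vertices in any two triples form a nontrivial set of $\F$. So a closed set containing two triples contains all old vertices, and therefore all new ones. The system has $n$ vertices and $|\F|+n-r=2n+O(\sqrt n)$ triples.
\end{proof}

\section{Related questions and open problems}

We expect both constructions to be asymptotically optimal, but we have not proved this.

\begin{conj}
$\xi_{sp}(n)=(\frac18+o(1))n^2$ and $\xi_{wsp}(n)=(2+o(1))n$.
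\end{conj}

By crowning, the second statement implies the first. By Theorem \ref{pentagon}, a counterexample to the first must have $\Omega(n^5)$ pentagons in its leave.

The inequality $\sum s(v)\ge\frac34\sum g(v)$ cannot be improved in the generality of Lemma \ref{key}. Let $P$ be the union of the paths $uov$, $uu_1v_1v$ and $uu_2v_2v$, and let $\G$ consist of the triples
\[\{o,u_1,v_2\},\qquad\{o,u_2,v_1\},\qquad\{v,u_1,u_2\},\qquad\{u,v_1,v_2\}.\]
Then there are eight good cherries and $\sum s(v)=6$. To close the gap one has to use more than the lemma does, for example the fact that all cherries of the leave are good.

For expanders the optimal constant is now known, but Theorem \ref{expander} covers only the orders $3p$. The following strengthens, for large orders, a question from \cite{BN}.

\begin{problem}
Is there, for every large admissible $n$, an $\STS(n)$ with $|N(A)|\ge|A|-1$ for all nontrivial sets $A$ of size at most $n/2$?
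\end{problem}

Such a system has no Pasch configuration, since five points of one have at most three neighbours. The high-girth systems of Kwan, Sah, Sawhney and Simkin \cite{KSSS} are natural candidates. For Latin squares, Lesgourgues and Postle \cite{LP} recently combined high girth with the absence of subsquares.

\end{document}
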